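\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\iu{\mathbf{i}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\title{A quantum top on $so(4)$ with irreducible discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\noindent\hrulefill
\par\noindent{\bf Abstract.}\quad
The Bogoyavlensky top on $so(4)$ is quantized, together with an arbitrary
gyrostatic term. Its discriminant is irreducible, which disproves the
factorization conjecture of Adler, Marikhin and Shabat. For each order, all
nearby tops with a commuting differential operator are found.
\par\noindent\hrulefill

\section{Introduction}

Commuting ordinary differential operators have been well understood since the
work of Burchnall and Chaundy \cite{BC}. In two variables there is no
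comparable theory, and one has to study particular classes. Adler, Marikhin
and Shabat \cite{AMS} proposed the class
\begin{equation}\label{top}
 a(x)D_x^2+2f(x,y)D_xD_y+b(y)D_y^2+\dots,
\end{equation}
with quartic $a,b$ and biquadratic $f$, which represents quadratic
Hamiltonians on $so(4)$. The values $j_1,j_2$ of the two spins enter the lower
order terms as parameters. They wrote down the commuting operators for the
Schottky--Manakov and Stekloff tops and quantized the Adler--van Moerbeke and
Sokolov tops.

These examples led them to conjecture that, whenever (\ref{top}) has a
commuting operator of any order, the discriminant
\[
 \Delta=f(x,y)^2-a(x)b(y)
\]
is a product of two biquadratic polynomials. In their Adler--van Moerbeke
example the factors have bidegrees $(1,3)$ and $(3,1)$, so the conjecture
should be read as saying that $\Delta$ is reducible.

We show that even this weaker form is false. For all $j_1=j_2$ we construct a
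family of tops with an explicit commuting operator of order four
(Theorem~\ref{th:comm}), for which $\Delta=0$ is an irreducible curve of genus
five (Theorem~\ref{th:dis}). We also prove a converse, for commuting operators
of any order: the restrictions on the spins and on the linear terms are
necessary, and the leading part cannot be deformed out of the family
(Theorem~\ref{th:conv}). Like the Goryachev--Chaplygin case treated in
\cite{AMS}, the top is integrable on a special level of one Casimir operator.
We make no claim about the variant of the conjecture in which commutativity is
required for all $j_1,j_2$ at once.

The classical Hamiltonian without linear terms, and its quartic integral, are
due to Bogoyavlensky \cite{Bog}; see \cite[Remark 1]{Ver} for the form used
here. It is an $so(4)$ version of the Chaplygin top on $e(3)$, whose
extensions by linear terms are studied in \cite{KT,Ts}. Other quartic cases on
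$so(4)$ and some of their quantum versions are given in \cite{Sok,SW}. To our
knowledge the quantum pair below is new. Our method combines the standard
oscillator representation of $so(3)$ with the symmetry that exchanges long and
short roots of $B_2$. It was suggested by the rational Cherednik algebras of
that type \cite{EG}, but uses no results about them.

Section \ref{s:top} contains the construction and the study of the
discriminant. The converse is proved in section \ref{s:conv}. In section
\ref{s:sp} the spectrum is identified with a part of the spectrum of the
two-particle Inozemtsev operator.

\paragraph{Notations.} All parameters are complex and $\iu^2=-1$. We write
$(v,w)=\sum v_iw_i$, $v^2=(v,v)$, $v_\pm=v_1\pm\iu v_2$ and
$[F,G]^+=\frac12(FG+GF)$. The matrix $A$ is symmetric and \emph{traceless},
with eigenvalues $\alpha_1,\alpha_2,\alpha_3$, and
$A^\vee=A^2-\frac12(\tr A^2)I$ is its adjugate. We call $A$ \emph{generic} if
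the $\alpha_i$ are distinct and nonzero. Removing a hat means taking the
symbol. The Poisson bracket is normalized so that $[\hat F,\hat G]$ has the
symbol $\iu\{F,G\}$.

\section{Bogoyavlensky gyrostat on $so(4)$}\label{s:top}

\subsection{Operator representation}

Let $\mathcal U$ be the enveloping algebra generated by two commuting triples
$\hat U,\hat V$, each with relations
$[\hat U_i,\hat U_k]=\iu\varepsilon_{ikl}\hat U_l$. Its Casimir operators are
$C_1=\hat U^2$ and $C_2=\hat V^2$. The representation of \cite{AMS} is
\begin{gather}\label{rep}
 \hat U=u(x)D_x-j_1u'(x),\qquad \hat V=u(y)D_y-j_2u'(y),\\
 \nonumber u(x)=u(x,x),\qquad
 u(x,y)=\tfrac12\bigl(1-xy,\,-\iu(1+xy),\,-x-y\bigr).
\end{gather}
It identifies the quotient $\mathcal A$ of $\mathcal U$ by the relations
$C_i=j_i(j_i+1)$ with an algebra of differential operators. The degree in the
generators becomes the order of an operator. The symbols form the domain
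$\mathcal O=\CC[U,V]/\langle U^2,V^2\rangle$. Its component $\mathcal O_k$ of
degree $k$ consists of all regular functions on
$T^*(\mathbb P^1\times\mathbb P^1)$ of degree $k$ in the momenta. A \emph{top}
is an element of $\mathcal A$ of order two, and its \emph{leading part} is its
symbol in the 19-dimensional space $\mathcal O_2$.

Put $P(x,y)=(u(x),Au(y))$ and $a(x)=P(x,x)$. Then
\begin{equation}\label{UAU}
\begin{aligned}
 (\hat U,A\hat U)&=aD_x^2-\tfrac{2j_1-1}{2}a'D_x+\tfrac{j_1(2j_1-1)}{6}a'',\\
 (\hat U,A\hat V)&=PD_xD_y-j_2P_yD_x-j_1P_xD_y+j_1j_2P_{xy}.
\end{aligned}
\end{equation}
For $A=\diag(\alpha_1,\alpha_2,\alpha_3)$ we have
\[
 4P=(\alpha_1-\alpha_2)(x^2y^2+1)+\alpha_3(x^2+4xy+y^2),
\]
and $a$ has four simple roots if the $\alpha_i$ are distinct.

\subsection{The commuting pair}

Let $\hat m=\hat U+\hat V$ and $\hat n=\hat U-\hat V$, so that
$(\hat m,\hat n)=C_1-C_2$. For an arbitrary vector $c$ define
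\begin{equation}\label{H}
 \hat H=(\hat m,A\hat m)-\tfrac12(\hat n,A\hat n)+(c,\hat m).
\end{equation}
Equivalently,
\[
 2\hat H=(\hat U,A\hat U)+6(\hat U,A\hat V)+(\hat V,A\hat V)+2(c,\hat U+\hat V),
\]
which is of the form (\ref{top}) with $b=a$ and $f=3P$. The second operator is
expressed through the symmetric matrix
\[
 \hat S_{ik}=\tfrac12[\hat n_i,\hat n_k]^+
  -\tfrac12\delta_{ik}\bigl(\hat n^2+\tfrac14\bigr)
\]
as follows:
\begin{equation}\label{K}
\begin{aligned}[b]
 \hat K={}&\tfrac12\tr(A\hat SA\hat S)-\tfrac14(\tr A\hat S)^2
   -\tfrac12\tr(A^\vee\hat S)\\
  &+\sum_{i,k}c_k[\hat S_{ik},(A\hat m)_i]^+
   -\tfrac12[\tr A\hat S,(c,\hat m)]^+ +\tfrac12(c,\hat Sc).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:comm}
In $\mathcal U$ we have $[\hat H,\hat K]=(C_1-C_2)\hat G$, where $\hat G$ has
degree at most three and cubic part $-\frac{\iu}{2}\det(n,An,A^2n)$. Hence
$\hat H$ and $\hat K$ commute whenever $j_1(j_1+1)=j_2(j_2+1)$. For $A\ne0$
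the operator $\hat K$ has order four and is algebraically independent of
$\hat H$.
\end{theorem}

The proof occupies the next three subsections. The formulas are polynomial in
$A$ and covariant under rotations, so we may take $A$ diagonal.

\subsection{Oscillator representation}

The operators
\[
 \hat L_+=\tfrac12\xi^2,\qquad \hat L_-=-\tfrac12D_\xi^2,\qquad
 \hat L_3=\tfrac12\xi D_\xi+\tfrac14
\]
represent $so(3)$ with $\hat L^2=-\frac3{16}$, that is, with $j=-\frac14$. Let
$\hat L'$ be their copy in a variable $\eta$. Take for $\hat U$ and $\hat V$
their copies in the variables $(\xi+\eta)/\sqrt2$ and $(\xi-\eta)/\sqrt2$.
Then
\[
 \hat m=\hat L+\hat L',\quad \hat n_+=\xi\eta,\quad \hat n_-=-D_\xi D_\eta,
 \quad \hat n_3=\tfrac12(\xi D_\eta+\eta D_\xi).
\]
Put $\psi=(\xi,p_\xi)$ and $\phi=(\eta,p_\eta)$. On symbols, this
representation identifies $\mathcal O$ with the polynomials in $\psi,\phi$
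invariant under
\begin{equation}\label{grp}
 (\psi,\phi)\mapsto(\phi,\psi),\qquad(\psi,\phi)\mapsto(-\psi,-\phi).
\end{equation}
In particular it is faithful on $\mathcal A$ for $j_1=j_2=-\frac14$.

\begin{lemma}\label{l:osc}
Let $\hat h_1=(\hat L,A\hat L)$ and $\hat h_2=(\hat L',A\hat L')$. In this
representation $\hat H$ is the sum, and $\hat K$ is the product, of the two
commuting operators $\hat h_1+(c,\hat L)$ and $\hat h_2+(c,\hat L')$.
\end{lemma}

\begin{proof}
We have
\[
 \hat S_{33}=-\tfrac12[\hat n_+,\hat n_-]^+-\tfrac18
 =\tfrac12(\xi D_\xi+\tfrac12)(\eta D_\eta+\tfrac12)=2\hat L_3\hat L'_3.
\]
The tensor $e_3\otimes e_3$ generates all symmetric tensors under $so(3)$.
Taking commutators with $\hat m$ therefore gives
$\hat S_{ik}=\hat L_i\hat L'_k+\hat L_k\hat L'_i$. Put
$\hat\sigma=(\hat L,A\hat L')$. Then
$2\hat\sigma=\tr A\hat S=\frac12(\hat n,A\hat n)$, which proves the claim for
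$\hat H$. Next,
\begin{align*}
 \tfrac12\tr(A\hat SA\hat S)
 &=\hat h_1\hat h_2+\sum_{i,k}\alpha_i\alpha_k\hat L_i\hat L_k\hat L'_k\hat L'_i\\
 &=\hat h_1\hat h_2+\hat\sigma^2
  +\sum_{i<k}\alpha_i\alpha_k[\hat L_i,\hat L_k][\hat L'_k,\hat L'_i],
\end{align*}
and the last sum is $(\hat L,A^\vee\hat L')=\frac12\tr(A^\vee\hat S)$. So the
first line of (\ref{K}) equals $\hat h_1\hat h_2$. The second line is found
from
\[
 \sum_{i,k}\alpha_ic_k[\hat S_{ik},\hat m_i]^+
 =\hat h_1(c,\hat L')+(c,\hat L)\hat h_2+[\hat\sigma,(c,\hat m)]^+
\]
and $\frac12(c,\hat Sc)=(c,\hat L)(c,\hat L')$.
\end{proof}

The symbols of $\hat H$ and $\hat K$ in $\mathcal O$ do not depend on
$j_1,j_2$. By the lemma they are
\begin{equation}\label{hh}
 H_0=h_1+h_2,\qquad K_0=h_1h_2,
\end{equation}
where $h_1=\frac14\xi^4a(-p_\xi/\xi)$ is a binary quartic in $\psi$ and $h_2$
is the same quartic in $\phi$. This proves the last assertion of
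Theorem~\ref{th:comm}.

\subsection{The classical limit}

Let $\mathcal B=\mathcal U/\langle C_1-C_2\rangle$ and let $C$ be the common
image of $C_1,C_2$. The symbols of $\mathcal B$ form the domain
$\CC[m,n]/\langle(m,n)\rangle$, which is graded by the degrees in $m$ and $n$
separately. The symbol of $C$ is $\frac14(m^2+n^2)$.

Let $\hat Z_r$, $r=0,\dots,3$, be the part of $[\hat H,\hat K]\in\mathcal B$
of degree $r$ in $c$. Its degree in the generators is at most $5-r$. By
Lemma~\ref{l:osc},
\begin{equation}\label{div}
 \hat Z_r=\bigl(C+\tfrac3{16}\bigr)\hat Y_r,\qquad \hat Y_r\in\mathcal B.
\end{equation}
The component $Z_r$ of degree $5-r$ is, up to the factor $\iu$, the
corresponding part of the classical bracket $\{H,K\}$. Here $H=H_0+(c,m)$ and
$K=K_0+K_1+K_2$, with
\begin{align*}
 H_0&=(m,Am)-\tfrac12(n,An),\\
 K_0&=\tfrac1{16}(n,An)^2-\tfrac14n^2(n,A^\vee n),\\
 K_1&=\tfrac12(n,Am)(c,n)-\tfrac12n^2(Ac,m)-\tfrac14(n,An)(c,m),\\
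 K_2&=\tfrac14\bigl((c,n)^2-c^2n^2\bigr).
\end{align*}
The equations of motion $\dot F=\{H,F\}$ read
\begin{equation}\label{eom}
 \dot m=m\times(2Am+c)-n\times An,\qquad \dot n=n\times(2Am+c)-m\times An.
\end{equation}

We claim that all $Z_r$ vanish. By (\ref{div}) they are divisible by
$m^2+n^2$. A nonzero multiple of $m^2+n^2$ contains terms of at least two
different degrees in $m$. But (\ref{eom}) shows that $Z_0$ and $Z_2$ are
linear in $m$, that $Z_3$ does not contain $m$, and that $Z_1$ has only terms
of degrees $0$ and $2$ in $m$. It is thus enough to show that $Z_1=0$ at
$m=0$. There $\dot m=-n\times An$ and $\dot n=n\times c$, and
\begin{equation}\label{grad}
 \nabla K_0=\tfrac14(n,An)An-\tfrac12n^2A^2n+(\text{a multiple of }n).
\end{equation}
Hence
\begin{align*}
 \dot K_0&=-\tfrac14(n,An)\det(n,An,c)+\tfrac12n^2\det(n,A^2n,c),\\
 \dot K_1&=\phantom{-}\tfrac14(n,An)\det(n,An,c)+\tfrac12n^2\det(n,An,Ac).
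\end{align*}
The sum is $\frac12n^2(\tr A)\det(n,An,c)=0$, and the claim follows. In
particular, the classical gyrostat is integrable on the level $(m,n)=0$.

\subsection{Quantum corrections}

The anti-automorphism $\tau:(\hat U,\hat V)\mapsto(-\hat U,-\hat V)$ of
$\mathcal B$ multiplies symbols of degree $k$ by $(-1)^k$. It acts on
$\hat H$ and $\hat K$ as the change $c\mapsto-c$, so
$\tau\hat Z_r=(-1)^{r+1}\hat Z_r$. If $\hat Z_r\ne0$, its degree therefore has
the parity of $r+1$. We have just excluded the degree $5-r$. By (\ref{div}),
the degree of $\hat Y_r$ is then at most $1-r$ and has the parity of $r+1$.

Consequently $\hat Y_2=\hat Y_3=0$, the element $\hat Y_1$ is a scalar which
is linear in $c$, and $\hat Y_0$ is either zero or of degree exactly one. All
$\hat Y_r$ are invariant under simultaneous rotations of $\hat m,\hat n,c$ by
$\pi$ about the coordinate axes, because $A$ is diagonal. No nonzero linear
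form in $m,n,c$ has this invariance. Hence $\hat Y_0=\hat Y_1=0$.

We have proved that $[\hat H,\hat K]=(C_1-C_2)\hat G$ in $\mathcal U$, and
comparison of degrees gives $\deg\hat G\le3$. The bracket $\{H_0,K_0\}$ in
$\CC[m,n]$ is linear in $m$, so it equals $(m,n)G(n)$, where $\iu G$ is the
cubic part of $\hat G$. For $m=n$ and $c=0$ we have $\dot n=n\times An$, and
(\ref{grad}) gives
\[
 G(n)=-\tfrac12\det(n,An,A^2n).
\]
This completes the proof of Theorem~\ref{th:comm}.\qed

\subsection{The discriminant}

\begin{theorem}\label{th:dis}
For generic $A$, the discriminant $\Delta=9P^2-a(x)a(y)$ of the operator
$2\hat H$ is an irreducible polynomial of bidegree $(4,4)$, and the curve
$\Delta=0$ has geometric genus five.
\end{theorem}

\begin{proof}
Take $A$ diagonal. Evaluate the symbols of the oscillator representation at
$\xi=\eta=\sqrt2$, $p_\xi=-x\xi$, $p_\eta=-y\eta$. Then $L=u(x)$, $L'=u(y)$
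and $n=2u(x,y)$, so that $(n,An)=4P$ and $K_0=a(x)a(y)$. The vector
$\gamma=2u(x,y)/(x-y)$ identifies the complement of the diagonal in
$\mathbb P^1\times\mathbb P^1$ with the sphere $\gamma^2=1$. The formula for
$K_0$ gives
\[
 4\Delta=(x-y)^4\bigl(2(\gamma,A\gamma)^2+(\gamma,A^\vee\gamma)\bigr).
\]
The diagonal is not a component, since $\Delta(x,x)=8a(x)^2$. On the sphere
the curve is given by
\[
 \gamma^2=1,\qquad(\gamma,A\gamma)=t,\qquad(\gamma,A^\vee\gamma)=-2t^2
\]
with an auxiliary variable $t$. This is a linear system for the squares
$\gamma_i^2$, and its solution is
\[
 \gamma_i^2=\frac{(\alpha_i-t)(\alpha_i+2t)}
  {(\alpha_i-\alpha_k)(\alpha_i-\alpha_l)},\qquad\{i,k,l\}=\{1,2,3\}.
\]
The six roots $\alpha_i,-\alpha_i/2$ are distinct, because
$\alpha_k=-2\alpha_i$ with $k\ne i$ would imply $\alpha_l=\alpha_i$. Thus the
three right hand sides are independent modulo squares in $\CC(t)$. The curve
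is therefore reduced and irreducible. It covers the $t$-line with degree
eight, with four simple ramification points over each of the six roots and no
others. The Riemann--Hurwitz formula gives $2g-2=-16+24$.
\end{proof}

For example, $A=\diag(-2,-6,8)$ yields the irreducible polynomial
\[
 \Delta=9(x^2y^2+2x^2+8xy+2y^2+1)^2-(x^4+12x^2+1)(y^4+12y^2+1).
\]
Together, Theorems \ref{th:comm} and \ref{th:dis} disprove the conjecture.

\section{Commuting operators of arbitrary order}\label{s:conv}

By an \emph{integral} of a top we mean a differential operator with rational
coefficients which commutes with the top and is not a polynomial in it. Up to
an additive constant, every top with the leading part $H_0$ is
$\hat H+(d,\hat n)$ for some vectors $c,d$.

\begin{theorem}\label{th:conv}
Let $A$ be generic.

{\rm(i)} The top $\hat H+(d,\hat n)$ has an integral if and only if $d=0$ and
$j_1(j_1+1)=j_2(j_2+1)$. In this case every integral is a polynomial in
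$\hat H$ and $\hat K$, so the least order of an integral is four.

{\rm(ii)} For every $N$ there is a neighbourhood of $H_0$ in $\mathcal O_2$
with the following property. If a top with the leading part in this
neighbourhood has an integral of order at most $N$, then
$j_1(j_1+1)=j_2(j_2+1)$ and, up to an additive constant and independent
rotations of $\hat U$ and $\hat V$, the top is of the form {\rm(\ref{H})}.
\end{theorem}

\subsection{Poles of the coefficients}

\begin{lemma}\label{l:reg}
If the leading part $F$ of a top $\hat F$ is sufficiently close to $H_0$, then
all integrals of $\hat F$ belong to $\mathcal A$.
\end{lemma}

\begin{proof}
For $F=H_0$ the discriminant is irreducible. Moreover, it does not divide
$a\Delta_x+f\Delta_y$. To see this, shift $x$ and $y$ by a root of $a$. Up to
a common factor, the linear parts of $a(x)$, $a(y)$, $f$ are then $x$, $y$,
$\frac32(x+y)$. The lowest terms of $\Delta$ and $a\Delta_x+f\Delta_y$ are
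multiples of
\[
 9x^2+14xy+9y^2\quad\text{and}\quad39x^2+62xy+27y^2,
\]
which are not proportional. Both properties of $\Delta$ are open conditions on
$F$.

Suppose an integral is not in $\mathcal A$. Subtracting elements of
$\mathcal A$, we reach an operator $\hat R$ whose symbol $R$ has a pole along
an irreducible curve $z=0$ in $\mathbb P^1\times\mathbb P^1$. Since
$[\hat F,\hat R]\in\mathcal A$, the bracket $\{F,R\}$ has no pole. Its most
singular term shows that $\{F,z\}=0$ on the curve, that is, $dz$ lies in the
kernel of the quadratic form $F$. So the curve is $\Delta=0$, and $\Delta$
divides $a\Delta_x+f\Delta_y$. This is a contradiction.
\end{proof}

\subsection{Equations for the symbols}

We work in $\CC[\psi,\phi]$, where the bracket is a constant multiple of the
canonical one. Let $\delta_i=\{h_i,\cdot\}$ and
$\delta=\delta_1+\delta_2=\{H_0,\cdot\}$, see (\ref{hh}). These derivations
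raise the degree by two.

\begin{lemma}\label{l:coh}
{\rm(a)} $\ker\delta=\CC[h_1,h_2]$. In $\mathcal O$ the kernel is
$\CC[H_0,K_0]$.

{\rm(b)} Let $Z$ and $0\ne\Lambda\in\CC[h_1,h_2]$ be homogeneous. If
$\Lambda Z\in\im\delta$, then $Z\in\im\delta$.

{\rm(c)} Let $W$ be homogeneous. If $\{W,K_0\}\in\im\delta$, then
$W\in\im\delta+\ker\delta_1+\ker\delta_2$.
\end{lemma}

\begin{proof}
First we show that a polynomial $R$ with $\delta R=0$ on a surface $h_1=k_1$,
$h_2=k_2$, where $(k_1,k_2)\ne(0,0)$, is constant on this surface. Assume
$k_1\ne0$. The curve $h_1=k_1$ is smooth and irreducible. The field $\delta_1$
has a simple pole at each of its four points at infinity, since the roots of
$h_1$ are simple. If $R$ had a pole of order $r>0$ in $\psi$ at such a point,
then $\delta_1R$ would have a pole of order $r+2$, while $\delta_2R$ has a
pole of order at most $r$. So $R$ does not depend on $\psi$. Then
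$\delta_2R=0$ on the connected curve $h_2=k_2$, and $R$ is constant.

Now let $\lambda,\mu$ be independent linear combinations of $h_1,h_2$. Let $R$
be homogeneous of degree $e$, with $\delta R$ divisible by $\lambda$. Then $R$
equals a constant $\kappa$ on the surface $\lambda=0$, $\mu=1$. This surface
is invariant under multiplication by $\iu$, so $\kappa=0$ unless $4$ divides
$e$. Since $\lambda$ is square-free and prime to $\mu$, homogeneity gives
\[
 R=\kappa\mu^{e/4}+\lambda R',\qquad\delta R=\lambda\,\delta R'.
\]
Induction on $e$ proves (a). Removing the linear factors of $\Lambda$ one by
one proves (b).

For (c), note that $\{K_0,W\}=\delta(h_1W)+(h_2-h_1)\delta_1W$. By (b),
$\delta_1W=\delta R$ for some $R$, that is, $\delta_1(W-R)=\delta_2R$. The
operators $\delta_1,\delta_2$ act on different factors of
$\CC[\psi]\otimes\CC[\phi]$, so
$\im\delta_1\cap\im\delta_2=\im\delta_1\delta_2$. Writing
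$\delta_2R=\delta_1\delta_2T$, we get $W-R-\delta_2T\in\ker\delta_1$ and
$R-\delta_1T\in\ker\delta_2$. The sum of these two elements is $W-\delta T$.
\end{proof}

By (a), $\ker\delta_1=\CC[h_1]\otimes\CC[\phi]$, and similarly for $\delta_2$.
We need three consequences.

\begin{enumerate}
\item If $d\ne0$, then $\{(d,n),K_0\}\notin\im\delta$. Indeed, $(d,n)$ is a
nonzero bilinear form in $\psi$ and $\phi$, whereas the quadratic elements of
$\im\delta+\ker\delta_1+\ker\delta_2$ have no bilinear part.

\item $G(n)\notin\im\delta$. Indeed, $G(n)$ is nonzero of bidegree $(3,3)$ in
$\psi,\phi$. Since $\delta$ preserves the parity of both degrees, $G=\delta R$
would have a solution $R=R_{13}+R_{31}$ with the indicated bidegrees. The
components of bidegrees $(1,5)$ and $(5,1)$ give
$\delta_2R_{13}=\delta_1R_{31}=0$, whence $R=0$.

\item If $W\in\mathcal O_2$ and $\{W,K_0\}\in\im\delta$, then $W$ belongs to
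the space
\[
 \mathcal T=\bigl\{\{H_0,T\}+H_0(B):\ T\in\mathcal O_1,\ B=B^{t},\ \tr B=0\bigr\},
\]
where $H_0(B)$ is $H_0$ with $A$ replaced by $B$. Indeed, (c) gives
$W=\delta T+\beta(\psi)+\beta'(\phi)$ with quadratic $T$ and quartic
$\beta,\beta'$. Averaging over the group generated by (\ref{grp}), we may
assume $T\in\mathcal O_1$ and $\beta=\beta'$. Every binary quartic is of the
form $(L,BL)$.
\end{enumerate}

\subsection{Lower order terms: proof of (i)}

Let $\hat F=\hat H+(d,\hat n)$ and $\hat Z=[\hat F,\hat K]$. An integral
$\hat Q$ lies in $\mathcal A$ by Lemma~\ref{l:reg}. Successive subtraction of
monomials $\hat F^r\hat K^s$ gives
\[
 \hat Q=\sum p_{rs}\hat F^r\hat K^s+\hat R,
\]
where either $\hat R=0$ or its symbol $R$ is not in $\CC[H_0,K_0]$. In the
second case $[\hat F,\hat R]$ has the nonzero symbol $\iu\delta R$, by
Lemma~\ref{l:coh}(a).

If $d=0$ and $C_1=C_2$, then $\hat Z=0$. Hence $\hat R=0$, and $\hat Q$ is a
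polynomial in $\hat H,\hat K$.

Otherwise, by Theorem~\ref{th:comm}, the symbol $Z$ of $\hat Z$ is
$\iu\{(d,n),K_0\}$ if $d\ne0$ and $\iu(C_1-C_2)G$ if $d=0$. In both cases
$Z\notin\im\delta$. Some $p_{rs}$ with $s>0$ is nonzero, for otherwise
$\hat R=0$ and $\hat Q$ is a polynomial in $\hat F$. Let $\Pi(H_0,K_0)$ be the
symbol of the sum of the terms with $s>0$. The commutator of $\hat F$ with
this sum has the nonzero symbol $(\partial\Pi/\partial K_0)Z$. Therefore
\[
 \frac{\partial\Pi}{\partial K_0}\,Z=-\iu\,\delta R,
\]
in contradiction with Lemma~\ref{l:coh}(b).\qed

\subsection{The leading part: proof of (ii)}

Choose norms on the spaces involved, and a complement $\mathcal W$ to
$\mathcal T$ in $\mathcal O_2$. By the implicit function theorem, rotations of
$U$ and $V$ bring every leading part close to $H_0$ to the form $H_0(A')+W$,
with $A'$ close to $A$ and with small $W\in\mathcal W$. In view of (i), we
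only have to show that $W=0$ for the tops in question.

Suppose that this fails in every neighbourhood. Then there are leading parts
\[
 F_\nu=H_0(A_\nu)+\epsilon_\nu W_\nu,\qquad A_\nu\to A,\quad
 0\ne\epsilon_\nu\to0,\quad W_\nu\in\mathcal W,\quad\|W_\nu\|=1,
\]
of tops with integrals of order at most $N$. We use Lemma~\ref{l:reg},
subtract polynomials in the top, and pass to a subsequence. This gives symbols
$Q_\nu\in\mathcal O_k$, with $k$ fixed, such that $\{F_\nu,Q_\nu\}=0$ and
$Q_\nu\notin\CC[F_\nu]$. We may also assume that $W_\nu\to W\in\mathcal W$.

Let $J_\nu$ be $K_0$ with $A$ replaced by $A_\nu$. The monomials
$F_\nu^rJ_\nu^s$ with $2r+4s=k$ converge to a basis of the kernel of $\delta$
in $\mathcal O_k$. Fix a complement $\mathcal R$ to this kernel. For large
$\nu$ we can write
\[
 Q_\nu=\Pi_\nu(F_\nu,J_\nu)+R_\nu,\qquad R_\nu\in\mathcal R.
\]
Discard the pure power of $F_\nu$ from $\Pi_\nu$. What remains of $Q_\nu$ is
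nonzero, and
\[
 \{F_\nu,R_\nu\}=-\epsilon_\nu\frac{\partial\Pi_\nu}{\partial J_\nu}\{W_\nu,J_\nu\}.
\]
The operators $\{F_\nu,\cdot\}$ on $\mathcal R$ converge to the injective
operator $\delta$. Hence $\Pi_\nu\ne0$, and under the normalization
$\|\Pi_\nu\|=1$ the elements $R_\nu/\epsilon_\nu$ are bounded. Along a
subsequence we obtain in the limit
\[
 \frac{\partial\Pi}{\partial K_0}\{W,K_0\}\in\im\delta,\qquad
 \frac{\partial\Pi}{\partial K_0}\ne0.
\]
Lemma~\ref{l:coh}(b) and the third consequence above give $W\in\mathcal T$.
This contradicts $W\in\mathcal W$, $\|W\|=1$.\qed

\section{Spectra}\label{s:sp}

Let $j_1=j_2=j$ with $2j$ a positive integer. The space of states consists of
the polynomials of degree at most $2j$ in each of $x,y$. For real $A$ and $c$,
the operators (\ref{H}) and (\ref{K}) are Hermitian and describe two equal
anisotropic spins in a uniform magnetic field of arbitrary direction.

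Put $X=u(x,y)$ and $\rho=\frac12(x-y)$, so that $\rho^2=X^2$. The symmetric
states ($\epsilon=0$) and the antisymmetric states ($\epsilon=1$) are
$\rho^\epsilon\Phi(X)$, where $\Phi$ is a homogeneous polynomial of degree
$k=2j-\epsilon$. On homogeneous functions of degree $2j$, the chain rule turns
(\ref{rep}) into
\begin{equation}\label{mnX}
 \hat m=-\iu X\times\partial,\qquad\hat n=\rho\,\partial,\qquad
 \partial=\partial/\partial X.
\end{equation}
Hence $\hat H$ acts on $\Phi$ as
\[
 (\hat m,A\hat m)-\tfrac12X^2(\partial,A\partial)
 -\bigl(\tfrac12+\epsilon\bigr)(X,A\partial)+(c,\hat m).
\]
Transposition with respect to the nondegenerate form $\Phi(\partial)\Psi$
exchanges $X$ with $\partial$ and reverses the order of factors. The
transposed operator, which has the same spectrum, is
\[
 \hat H^t=(\hat m,A\hat m)-\tfrac12(X,AX)\,\partial^2
 -\bigl(\tfrac12+\epsilon\bigr)(X,A\partial)-(c,\hat m).
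\]
We return to the variables $x,y$, now with both spins equal to $k/2$. Here
$(X,AX)=P$. From (\ref{mnX}) and $\rho^2\partial^2=k(k+1)-\hat m^2$ we find
\begin{align*}
 \partial^2&=4D_xD_y+4k\,\frac{D_x-D_y}{x-y},\\
 (X,A\partial)&=2\,\frac{a(x)D_x-a(y)D_y}{x-y}
  -\tfrac12\bigl(a'(x)D_x+a'(y)D_y+kP_{xy}\bigr).
\end{align*}
Substitute these expressions and (\ref{UAU}), and use
\[
 P=a(x)+\tfrac12a'(x)(y-x)+\tfrac1{12}a''(x)(y-x)^2.
\]
The mixed derivative cancels. With $c(z)=(c,u(z))$, the result is
\begin{align*}
 \hat H^t={}&\sum_{z=x,y}\Bigl(a(z)D_z^2
  +\bigl(\tfrac{3+2\epsilon}{4}a'(z)-c(z)\bigr)D_z
  +\tfrac{k(k-1)}{12}a''(z)+\tfrac k2c'(z)\Bigr)\\
 &-(4j+1)\Bigl(\frac{a(x)D_x-a(y)D_y}{x-y}-\frac k4P_{xy}\Bigr).
\end{align*}
Thus the spectrum of the top is the union, over $\epsilon=0,1$, of the spectra
of this operator on symmetric polynomials of degree at most $2j-\epsilon$ in
each variable.

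When a root of $a$ is moved to infinity, $\hat H^t$ becomes the algebraic form
of the elliptic $BC_2$ Inozemtsev Hamiltonian \cite{Ino}, whose finite
dimensional invariant spaces were studied by Takemura \cite{Tak}. The
coefficient $4j+1$ of the interaction vanishes at $j=-\frac14$, in agreement
with Lemma~\ref{l:osc}.

\end{document}
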